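\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\e}{\mathbf e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\vac}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Modularity with a weight 3 zero mode]{Non-perturbative Modularity of Vertex Operator Algebra Characters with a Weight 3 Zero Mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The character of a vertex operator algebra with an exponentiated higher weight zero mode is known to obey a modular transformation law as a formal power series in the chemical potential. In general this series diverges. We prove a transformation law for the character itself, for every hermitian weight 3 state of a unitary holomorphic VOA whose central charge is a multiple of 24. The transformed Hamiltonian is Borel summable on every weight space, up to conjugation. Its Borel sums give the character near every rational cusp, with an error that is exponentially small in the inverse chemical potential. As an application we obtain the spin 3 Cardy formula at finite chemical potential and finite central charge. No free field realization or integrability is assumed.
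\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a holomorphic vertex operator algebra of central charge $24p$. Any state $W$ deforms its character to
\be\label{chi}
\chi(\tau,z)=\Tr e^{2\pi i zW_0}q^{L_0-p},\qquad q=e^{2\pi i\tau}.
\ee
If $W$ has weight 1, then $\chi$ transforms like a Jacobi form \cite{M}. For higher weight, Addabbo and Keller \cite{AK} prove that the Taylor coefficients of $\chi$ are quasi-modular, and ask whether $\chi$ itself is a modular object. For weight 3 the question goes back to higher spin black holes \cite{GK,KP,GHJ}. There one wants to know $\chi$ in the \emph{Cardy limit}, $\tau\to0$ with $t=z/\tau^2$ fixed.

For formal power series the answer is now known. Dijkgraaf treated commuting zero modes \cite{D}, see also \cite{GLT}. The general law was conjectured for $W_3$ in \cite{DKSSW}, derived in \cite{ASSW}, and extended to correlators in \cite{S}. We use the following version of it. For $W$ of weight 3, define states of weight $k+2$ by
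\be\label{Wk}
W^{(1)}=W,\qquad W^{(k)}=-\frac1{k(k-1)}\sum_{i=1}^{k-1}(k-i)\,W^{(i)}[1]W^{(k-i)} .
\ee
Then, order by order in $z$,
\be\label{formal}
\chi(\tau,z)\sim\sum_{j\ge0}\Tr_{V_j}e^{-2\pi iH_j(t)/\tau},\qquad
H_j(t)=j-p-\sum_{k\ge1}t^k\,W^{(k)}_0\big|_{V_j}.
\ee
The series $H_j(t)$ diverge in general. Moreover, \eqref{formal} is an expansion at fixed $\tau$, so it does not show that the Cardy limit exists for any $t\neq0$. To our knowledge, laws for the function itself in weight above 2 have been proven only for free fields, where there is a product formula \cite{Za,DW,Do,KW}. For the Lee--Yang model there is numerical evidence that Borel summation is the right prescription \cite{ADKST}.

In this article we prove such a law for general $V$. We take $V$ unitary, $W$ hermitian of weight 3 and $z$ real, so that \eqref{chi} converges. Replacing $W$ by $-W$ if necessary, we may assume $z>0$. Put $y=-i\tau/\sqrt z$, so that $t=-y^{-2}$. Our first result, theorem~\ref{borel}, is that a conjugate of $H_j$ is Borel summable on a half plane $\Re y\ge K\sqrt{j+1}$, with $K$ independent of $j$. Call the sum $\mathsf H_j(y)$. Our main result, theorem~\ref{main}, is that
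\be\label{intromain}
\chi(\tau,z)=\sum_{j+1\le\kappa_1/|t|}\Tr_{V_j}e^{-2\pi i\mathsf H_j(y)/\tau}+O\big(e^{-\kappa_2|\tau|/z}\big),
\ee
uniformly for $|\tau|\le1/4$ in a closed sector of the upper half plane and $|t|$ below a fixed constant. There is a corresponding formula for every $\gamma\in SL(2,\Z)$. In particular we obtain the Cardy formula
\be\label{introcardy}
\chi(\tau,z)=e^{-2\pi i\mathsf H_0(y)/\tau}\big(1+O(e^{-\kappa/|\tau|})\big).
\ee
Thus the free energy exists at small fixed $t$, it is analytic in $y$, and it is the Borel sum of its perturbation series.

The proof has three steps. In section~\ref{s:formal} we extend the formal law from $SL(2,\Z)$ to a family of traces indexed by $SL(2,\R)$. Averaging over a closed horocycle then isolates a single $j$ in \eqref{formal}. The traces on the horocycle still obey a unitarity bound, and in section~\ref{s:borel} we deduce a bound for a Borel transform on an interval of length proportional to $z^{-1/2}$. Since $e^{-2\pi iH_j/\tau}$ is a semigroup in $z^{-1/2}$ at fixed $y$, these bounds can be combined into one on the whole half line. In section~\ref{s:law} we sum over $j$ using the two constants theorem. Section~\ref{s:ex} gives examples, and appendix~\ref{app} contains the estimates on modes.

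As in \cite{AK}, we work with holomorphic VOAs. We do not treat the vector valued case or weights above 3.

\section{Basics}

\subsection{Unitary VOAs and Zhu's theorem}
Throughout, $V$ is a unitary VOA \cite{CKLW} with $V_0=\mathbb C\vac$ and central charge $24p$. It is holomorphic, that is $C_2$-cofinite and rational with $V$ as its only irreducible module. We write $V_{\le h}=\bigoplus_{n\le h}V_n$ and $\e(x)=e^{2\pi ix}$. The letters $C$ and $\kappa$ denote large and small positive constants. They may change from line to line, and depend only on $V$ and $W$ unless we say otherwise.

We use three kinds of modes:
\[
Y(v,\zeta)=\sum v_{(l)}\zeta^{-l-1},\quad Y(\zeta^{L_0}v,\zeta)=\sum v_m\zeta^{-m},\quad Y[v,x]=Y(e^{xL_0}v,e^x-1)=\sum v[l]x^{-l-1}.
\]
The last ones differ from those of \cite{AK} by powers of $2\pi i$. We also write $o(v)=v_0$. The operators $Y[\,\cdot\,,x]$ define a VOA with conformal vector $\tilde\omega=\omega-p\vac$ and Virasoro modes $L[n]$. There is an isomorphism $R$ from the original VOA to this one with $Rv\in v+V_{\le h-1}$ for $v\in V_h$ \cite{Z,H}. We have
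\be\label{comm}
[u_m,v_n]=\sum_{l\ge0}\frac{m^l}{l!}(u[l]v)_{m+n},\qquad o(L[-1]v)=0,\qquad L[0]=L_0+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L_n .
\ee
If $\Theta$ is the PCT operator and $v^\dagger=e^{L_1}(-1)^{L_0}\Theta v$, then $(v_m)^*=(v^\dagger)_{-m}$. We call $v$ \emph{hermitian} if $v^\dagger=v$. By \eqref{comm}, $u[1]v$ is hermitian if $u$ and $v$ are. \emph{From now on $W$ is a hermitian state with $L[0]W=3W$.}

Put $X(v,u)=\sum_m v_m\e(-mu)$. By Zhu's theorem \cite{Z}, the traces
\[
S_\tau((v^1,u_1),\dots,(v^n,u_n))=\Tr X(v^1,u_1)\cdots X(v^n,u_n)q^{L_0-p}
\]
converge for $\Im u_1<\dots<\Im u_n<\Im(u_1+\tau)$. They continue to elliptic functions, which are symmetric in the pairs $(v^i,u_i)$ and obey the operator product expansion $X(v,u)X(v',0)=X(Y[v,2\pi iu]v',0)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$,
\be\label{zhu}
S_{\gamma\tau}\Big(\Big((c\tau+d)^{-L[0]}v^i,\frac{u_i}{c\tau+d}\Big)_i\Big)=S_\tau\big((v^i,u_i)_i\big).
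\ee
In particular $\dim V_n\le e^{C\sqrt n}$.

\subsection{Borel transforms}
Consider matrix valued measures $A=A_0\delta+\widehat A(E)\,dE$ on $[0,\infty)$, with $\widehat A$ locally integrable. They form an algebra under convolution, in which $A$ is invertible if $A_0$ is. The norms
\[
\|A\|_\beta=\|A_0\|+\int_0^\infty\|\widehat A(E)\|e^{-\beta E}dE\in[0,\infty]
\]
are submultiplicative. We write $A|_\eta$ for the restriction to $[0,\eta)$. Note that $(AB)|_\eta$ depends only on $A|_\eta$ and $B|_\eta$.

A formal series $\sum A_ny^{-n}$ whose \emph{Borel transform} $\widehat A(E)=\sum_{n\ge1}A_nE^{n-1}/(n-1)!$ is entire defines such a measure, and products of series become convolutions. If $\|A\|_\beta<\infty$, the series is \emph{Borel summable}. Its \emph{Borel sum} $A_0+\int_0^\infty\widehat A(E)e^{-yE}dE$ is holomorphic for $\Re y>\beta$, is bounded by $\|A\|_{\Re y}$, and has the given series as its asymptotic expansion.

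We also need the two constants theorem. Let $\Delta$ be the disc $|\tau-i/4|\le1/16$.
\begin{lem}\label{two}
Let $f$ be holomorphic on $U$, with $|f|\le A$ on $U$ and $|f|\le Ae^{-B}$ on $\Delta$, where $B\ge0$.
\begin{enumerate}
\item[(a)] If $U=\{|\tau|<\frac12,\ \Im\tau>h\}$ with $0\le h\le\frac1{16}$, then $|f|\le Ae^{-\kappa B(\Im\tau-h)}$ for $\tau\in U$, $|\tau|\le\frac14$.
\item[(b)] If $U=\{\frac18<|\tau|<\frac12,\ \Im\tau>0\}$, then $|f|\le Ae^{-\kappa B\Im\tau}$ for $\tau\in U$, $|\tau|=\frac14$.
\end{enumerate}
\end{lem}
\begin{proof}
By Hopf's lemma, the harmonic measure of $\partial\Delta$ in $U\setminus\Delta$ at these points is at least $\kappa$ times the distance to the flat part of $\partial U$.
\end{proof}

\section{Formal modular transformations}\label{s:formal}
In this section everything is a formal power series in $z$. We need a version of the results of \cite{D,ASSW,S} with insertions and with real matrices, so we give a complete derivation. As in \cite{D}, the anomaly comes from contact terms.

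\subsection{Dressing operators}
Define $\cD(t)=\sum_k t^k\cD_k$ by
\be\label{Dk}
\cD_0=1,\qquad k\cD_k=-\sum_{i=1}^kW^{(i)}[1]\,\cD_{k-i}.
\ee
Then \eqref{Wk} says that $kW^{(k)}=\cD_{k-1}W$. The operator $\cD_k$ raises the $L[0]$ weight by $k$, and the $W^{(k)}$ are hermitian.

\begin{lem}\label{dress}
Let $B=\sum_{k\ge1}\sigma^{k-1}z^kW^{(k)}$ and $\cD=\cD(\sigma z)$. Then
\begin{gather}
B[0]\,\cD=z\,\cD\,W[0],\qquad \cD^{-1}Y[\cD v,x]\,\cD=Y[e^{\sigma zxW[0]}v,x],\label{d1}\\
K_\sigma:=\cD^{-1}\partial_z\cD=-\sum_{r\ge0}\frac{z^r\sigma^{r+1}}{(r+1)!}\,(W[0]^rW)[r+1].\label{d2}
\end{gather}
\end{lem}
\begin{proof}
All three identities hold at $\sigma=0$, and we differentiate in $\sigma$. We have $\partial_\sigma\cD=-B[1]\cD$ and $\partial_zB=\cD W$, so $\partial_z\partial_\sigma B=-B[1]\partial_zB$. The product $u[1]v$ is symmetric modulo $L[-1]V$, hence $(\partial_\sigma B)[0]=-\frac12(B[1]B)[0]$. The commutator formula gives both $[B[1],B[0]]=(B[0]B)[1]+(B[1]B)[0]$ and $[B[0],B[1]]=(B[0]B)[1]$. Thus $[B[1],B[0]]=\frac12(B[1]B)[0]$, and $\partial_\sigma(\cD^{-1}B[0]\cD)=0$.

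Next put $Y_\sigma(v)=\cD^{-1}Y[\cD v,x]\cD$. From $[B[1],Y[v,x]]=Y[B[1]v,x]+xY[B[0]v,x]$ and the first identity we get $\partial_\sigma Y_\sigma(v)=Y_\sigma(zxW[0]v)$, which proves the second. Finally $\partial_\sigma K_\sigma=-\cD^{-1}(\cD W)[1]\cD$ is minus the coefficient of $x^{-2}$ in $Y_\sigma(W)$, which proves \eqref{d2}.
\end{proof}

\subsection{Correlators on slanted tori}
Fix $\tau$, and attach $u=x+s\tau$ to a point $\xi=(x,s)\in\R^2$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\R)$ put $x_g=ax-bs$, $s_g=ds-cx$ and $\sigma=c/(c\tau+d)$. Let $\mathbb T_g$ be the quotient of $\R^2$ by the lattice $x_g,s_g\in\Z$. Note that $\mathbb T_{\gamma g}=\mathbb T_g$ for $\gamma\in SL(2,\Z)$. Define
\begin{gather*}
A_g=(g\tau)\,\tilde\omega+(c\tau+d)^{-L[0]}B,\qquad D_g=(c\tau+d)^{-L[0]}\cD(\sigma z),\\
X_g(v,\xi)=\e(s_g\,o(A_g))\,X(D_gv,x_g)\,\e(-s_g\,o(A_g)),\\
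F_g((v^1,\xi_1),\dots,(v^n,\xi_n))=\Tr X_g(v^1,\xi_1)\cdots X_g(v^n,\xi_n)\,\e(o(A_g)).
\end{gather*}
Here the coordinates $s_g$ of the points are taken in an interval of length 1, and the factors are ordered by increasing $s_g$.

\begin{prop}\label{cov}
The $F_g$ extend smoothly to all tuples of distinct points of $\mathbb T_g$, and $F_{\gamma g}=F_g$ for $\gamma\in SL(2,\Z)$.
\end{prop}
\begin{proof}
We have $x_g+s_g\,g\tau=u/(c\tau+d)$ and $s_g/(c\tau+d)=s-\sigma u$. The first identity in \eqref{d1} therefore gives
\[
X_g(v,\xi)=X\Big(D_g\,\e\big((s-\sigma u)zW[0]\big)v,\ \frac u{c\tau+d}\Big).
\]
Expand in $z$, and write the zero modes coming from $\e(o(A_g))$ as integrals of fields over circles $s_g=\mathrm{const}$ that avoid the points. Zhu's theorem and the cyclicity of the trace give the smooth extension. By the second identity in \eqref{d1}, the operator product expansion reads
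\be\label{ope}
X_g(v,\xi)X_g(v',0)=X_g\big(Y[\e(szW[0])v,2\pi iu]v',0\big).
\ee

We prove $F_{\gamma g}\equiv F_g \bmod z^k$ by induction on $k$, for all $n$ at once. The case $k=1$ is \eqref{zhu}. By continuity we may take the $\xi_i$ generic. Since $\partial_zA_g=D_gW$, Duhamel's formula gives
\be\label{duh}
\partial_zF_g=2\pi i\,I_g\,F_g((W,\xi),(v^1,\xi_1),\dots)+\sum_iF_g(\dots,(K_\sigma v^i,\xi_i),\dots),
\ee
where $I_g=\int ds_g\int dx_g$ is an iterated integral over $\xi$. Modulo $z^k$ the integrands for $g$ and $\gamma g$ agree, so we only have to compare the orders of integration.

By \eqref{ope}, each Taylor coefficient of the integrand is a bounded function plus finitely many terms $\psi\,s^ru^{-m}$. Here the coordinates are centered at one of the $\xi_i$, and $\psi$ is a cutoff equal to 1 near that point. For such a term the inner integral is bounded, as one sees by substituting $s=\sigma u+s_g/(c\tau+d)$ and integrating by parts. View the term as a function on $\R^2$. By Fubini's theorem $(I_g-I_1)(\psi s^ru^{-m})$ does not depend on $\psi$, so by rescaling $\psi$ it vanishes unless $m=r+2$. In that case we compute $I_g$ as the limit of the integral over $|s_g|>\varepsilon$, in the coordinates $s$ and $\mu=x/s$. This gives
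\[
(I_g-I_1)(\psi s^ru^{-r-2})=2\int_\R\frac{\log|d-c\mu|}{(\mu+\tau)^{r+2}}\,d\mu=\frac{2\pi i\,\sigma^{r+1}}{r+1}.
\]
By \eqref{ope}, the coefficient of this term is the correlator with $v^i$ replaced by $z^r(W[0]^rW)[r+1]v^i/((2\pi i)^2r!)$. Comparing with \eqref{d2}, the changes of the two terms in \eqref{duh} cancel. Hence $\partial_zF_{\gamma g}\equiv\partial_zF_g\bmod z^k$.
\end{proof}

We apply this to $g=\left(\begin{smallmatrix}1&0\\-\theta&1\end{smallmatrix}\right)$ with $|\theta|\le1$, for which
\be\label{Atheta}
A_g=A_\theta:=\frac{\tau}{1-\theta\tau}\,\tilde\omega+\sum_{k\ge1}\frac{(-\theta)^{k-1}z^k}{(1-\theta\tau)^{2k+1}}W^{(k)} .
\ee
For $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $t=z/\tau^2$ we find $o(A_{\gamma g})|_{V_j}=\theta(j-p)-H_j(t)/\tau$ and $D_{\gamma g}=\cD(t)\tau^{-L[0]}$. With no insertions we therefore get
\be\label{zeropt}
\Tr\e(o(A_\theta))=\sum_{j\ge0}\e((j-p)\theta)\,Z_j,\qquad Z_j=\Tr_{V_j}\e(-H_j(t)/\tau).
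\ee
For $\theta=0$ this is \eqref{formal}.

Two insertions give access to matrix elements. Fix $j$ and \emph{write $J=j+1$}. Let $\cE(t)$ be the Taylor polynomial of degree $J$ of $\cD(t)^{-1}$. Define series $\Omega,\Omega',G$ with values in $\operatorname{End}V_j$ by
\[
\Omega v=(\cD(t)\cE(t)v)_{-j}\vac,\qquad \langle v',\Omega'v\rangle=\langle\vac,(\cD(t)\cE(t)v'^\dagger)_j\,v\rangle,\qquad G=\Omega'\,\e\Big(-\frac{H_j+H_0}{2\tau}\Big)\,\Omega,
\]
where $H_0$ is regarded as a scalar. Both $\Omega$ and $\Omega'$ are $1+O(t^{J+1})$. For unit vectors $v,v'\in V_j$ put
\be\label{phi}
\phi=D_g\tau^{L[0]}\cE(t)v=\cD\Big(\frac{-\theta z}{(1-\theta\tau)^2}\Big)\Big(\frac{\tau}{1-\theta\tau}\Big)^{L[0]}\cE(t)v ,
\ee
and define $\phi'$ in the same way from $v'^\dagger$. Then
\be\label{twopt}
\langle v',Gv\rangle=\int_{-1}^1\!d\theta\int_{1/4}^{3/4}\!ds\ \e\big(-js-(\tfrac j2-p)\theta\big)\,
\Tr X(\phi',0)\,\e(s\,o(A_\theta))\,X(\phi,-\tfrac12)\,\e((1-s)o(A_\theta)).
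\ee
Indeed, the point $(x_g,s_g)=(-\frac12,s)$ has $(x_{\gamma g},s_{\gamma g})=(s,\frac12)$. In $F_{\gamma g}$, the term in which the second insertion maps $V_{j_2}$ to $V_{j_1}$ carries the phase $\e((j_1-j_2)s+(\frac{j_1+j_2}2-p)\theta)$. The $\theta$ integral forces $j_1+j_2=j$, and then the $s$ integral forces $j_2=0$.

\subsection{Growth of the coefficients}
The following estimates are proven in appendix~\ref{app}.
\begin{prop}\label{bounds}
Let $h\ge1$.
\begin{enumerate}
\item[(a)] $\|o(W^{(k)})|_{V_n}\|\le C^k(n+k)^{k+1}$.
\item[(b)] On $V_{\le h}$, the coefficients of $t^k$ in $\cD(t)^{\pm1}$ have norm at most $C^{h+k}(h+k)^k$. The maps $v\mapsto v^\dagger$ and $\zeta^{L[0]}$, $|\zeta|\le1$, have norm at most $C^h$.
\item[(c)] If $v\in V_{\le h}$ and $h,n,n'\le E$, then $\|v_{n-n'}|_{V_n}\|\le e^{C\sqrt E}(CE/h)^h\|v\|$.
\end{enumerate}
\end{prop}

Say that a power series has \emph{size} $A$ if its $k$-th coefficient has norm at most $A(Ck)^k$, where $0^0=1$. Sizes multiply under products.

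\begin{lem}\label{size}
\begin{enumerate}
\item[(a)] For $\tau\in\Delta$ and $\frac14\le s\le1$, the series $\e(s\,o(A_\theta))|_{V_n}$ and $\e(-H_n/\tau)$ in $z$ have size $Ce^{-\kappa n}$.
\item[(b)] For $\tau\in\Delta$, the contribution of the weights $n,n'$ to the trace in \eqref{twopt} has size $C^Je^{-\kappa(n+n')}$.
\item[(c)] As series in $t$, $\Omega^{\pm1}$ and $\Omega'^{\pm1}$ have size 1, and $G$ has size $C^J$ for all complex $|\tau|\ge\frac18$.
\end{enumerate}
\end{lem}
\begin{proof}
To estimate the $k$-th coefficient of an exponential, truncate the exponent at degree $k$ and use Cauchy's estimate on $|z|=\alpha/(n+k)$, with $\alpha$ small. By proposition~\ref{bounds}(a), the $z$ dependent part of the exponent has norm at most $C\alpha(n+k)$ there. Since $(n+k)^k\le e^{\alpha(n+k)}(k/\alpha)^k$, this proves (a). It also shows that the exponential in $G$ has size $C^J$.

By proposition~\ref{bounds}(b), the $k$-th coefficients of $\phi$, $\phi'$, $\cD\cE v$ and $\cD\cE v'^\dagger$ lie in $V_{\le J+k}$ and have norm at most $C^J(Ck)^k$. By proposition~\ref{bounds}(c), passing to a mode from $V_n$ to $V_{n'}$ costs a factor $C_\alpha^{J+k}e^{\alpha(n+n')}$, for any $\alpha>0$. This proves (b). It also proves (c), since only $k>J$ occurs in $\Omega-1$ and $\Omega'-1$.
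\end{proof}

\section{Borel summability}\label{s:borel}
From now on
\[
z=\ell^{-2},\qquad\tau=iy/\ell,\qquad t=-y^{-2},\qquad N=\lfloor\epsilon\ell^2\rfloor,
\]
and $[\,\cdot\,]_N$ denotes the Taylor polynomial of degree $N$ in $z$. The constant $\epsilon>0$ is fixed, and small compared with the constants of section~\ref{s:formal}. In particular a series $F$ of size $A$ has $\|[F]_N\|\le2A$.

\subsection{Truncated correlators}
Let $F$ be either the trace on the left of \eqref{zeropt}, in which case we put $J=1$, or the trace in \eqref{twopt}. Restrict all intermediate states to $V_{\le N}$, and replace $A_\theta,\phi,\phi'$ by $[A_\theta]_N,[\phi]_N,[\phi']_N$, without expanding the exponentials. This defines a holomorphic function $f(\tau)$.

\begin{lem}\label{trunc}
Let $J\le N$. Then $|f-[F]_N|\le C^Je^{-\kappa N}$ on $\Delta$. Moreover $|f|\le e^{C\ell\sqrt J}$ for $\Im\tau\ge0$ and $\sqrt{J/N}\le|\tau|\le\frac12$. If there are no insertions, the lower bound on $|\tau|$ is not needed.
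\end{lem}
\begin{proof}
Let $\tau\in\Delta$, and keep $N$ fixed. Then $f$ is entire in $z$, and $|f|\le C^N$ for $|z|\le\kappa/N$, with constants independent of $\epsilon$. Cauchy's estimate gives $|f-[f]_N|\le e^{-N}$ for $|z|\le\epsilon/N$. The difference $[F]_N-[f]_N$ comes from the weights above $N$, so lemma~\ref{size} gives the first claim.

The second claim uses unitarity. The $o(W^{(k)})$ are hermitian, and their coefficients in \eqref{Atheta} are real for real $\tau$. The imaginary parts of these coefficients are therefore at most $(Cz)^k\Im\tau$ in absolute value. On $V_n$ with $n\le N$, proposition~\ref{bounds}(a) gives
\[
\Im o([A_\theta]_N)\ge\big(\tfrac49n-4p-C\epsilon(n+1)\big)\Im\tau\ge-C .
\]
Hence the exponentials in $f$ have norm at most $C$.

Since $|t|\le1/J$, the terms of $\cE(t)v$ lie in $V_{\le2J}$ and have total norm at most $C^J$. The part of $[\phi]_N$ involving $\cD_k$ lies in $V_{\le h}$ with $h=k+2J\le3N$, and has norm at most $C^h(zh)^k$. By proposition~\ref{bounds}(c), its modes between weights at most $N$ are bounded by $e^{C\sqrt N}(CN/J)^{2J}(C\epsilon)^k$. The sum over $k$ is at most $e^{C\sqrt{JN}}$. The same holds for $\phi'$, and $\dim V_{\le N}\le e^{C\sqrt N}$.
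\end{proof}

We now regard $G$ as a formal series in $1/y$ that depends on the parameter $\ell$:
\be\label{semigroup}
G_\ell=\Omega'e^{-\ell M}\Omega,\qquad M=\pi(H_j+H_0)/y .
\ee
The series $\Omega,\Omega',M$ do not depend on $\ell$, and their Borel transforms are entire.

\begin{prop}\label{short}
There is a constant $C_1$ such that $\|\widehat G_\ell(E)\|\le e^{C\ell\sqrt J}$ for $\ell\ge C_1\sqrt J$ and $0\le E\le\kappa\ell$.
\end{prop}
\begin{proof}
Choose $C_1$ so that $N\ge64J$. Write $G=\sum_kt^kg_k(\tau)$. Each term is an entire function of $1/y$, with Borel transform $\frac1{2\pi i}\oint t^kg_k\,e^{yE}dy$. For $k>N$ we integrate over $|y|=k/(\kappa\ell)$. By lemma~\ref{size}(c) the result is at most $|y|\,C^J(C\kappa^2/\epsilon)^k$. For small $\kappa$ these terms add up to at most $C^J$.

For $[G]_N$ we integrate over $|\tau|=\frac14$, and note that $|e^{yE}|=e^{\ell E\Im\tau}$. The lower half circle contributes at most $C^J\ell$. Let $\bar f$ be the result of substituting $f$ for the trace in \eqref{twopt}. By lemmas~\ref{trunc}, \ref{size}(c) and~\ref{two}(b), on the upper half circle
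\[
|\langle v',[G]_Nv\rangle-\bar f|\le e^{C\ell\sqrt J-\kappa'N\Im\tau}
\]
for some $\kappa'>0$. If $\kappa$ is small, then $\ell E\le\kappa'N$, and this difference contributes at most $e^{C\ell\sqrt J}$. In the integral of $\bar fe^{yE}$ we push the contour down to the real $\tau$ axis, keeping a half circle of radius $\sqrt{J/N}$ around 0. On this contour both $\bar f$ and $e^{yE}$ are bounded by $e^{C\ell\sqrt J}$.
\end{proof}

\subsection{From intervals to the half line}
Put $\widetilde H_j=\Omega^{-1}H_j\Omega$. Note that $\widetilde H_0=H_0$.

\begin{thm}\label{borel}
There is a constant $K$ such that for all $j\ge0$ and $\beta\ge K\sqrt{j+1}$,
\be\label{Hbound}
\big\|(\widetilde H_j-j+p)/y\big\|_\beta\le C(j+1)^2\beta^{-3}.
\ee
\end{thm}
We define $\mathsf H_j(y)$, for $\Re y\ge K\sqrt{j+1}$, as $y$ times the Borel sum of $\widetilde H_j/y$. Explicitly, if $\widetilde H_j=\sum h_kt^k$, then
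\be\label{Hdef}
\mathsf H_j(y)=y\int_0^\infty e^{-yE}\sum_{k\ge0}\frac{(-1)^kh_k}{(2k)!}E^{2k}\,dE .
\ee
The proof inverts a generating function of the $G_\ell$, in the spirit of the memory kernels of \cite{Zw}.

\begin{proof}
\emph{Step 1: small $E$.} Let $\eta=\kappa\sqrt J$ with $\kappa$ small. By lemma~\ref{size}(c),
\[
\|(\Omega-1)|_\eta\|_0,\ \|(\Omega'-1)|_\eta\|_0\le\sum_{k>J}\frac{(Ck)^k\eta^{2k}}{(2k)!}\le\frac1{10}.
\]
By proposition~\ref{bounds}(a), the Borel transform of $(H_j-j+p)/y$ is at most $CJ^2E^2e^{C\sqrt JE}$ on $[0,\eta]$. Hence \eqref{Hbound} holds for the restriction to $[0,\eta)$. For $\widetilde M=\Omega^{-1}M\Omega$ this gives
\be\label{Mshort}
\|\widetilde M|_\eta\|_\beta\le C\sqrt J\qquad(\beta\ge C\sqrt J).
\ee

Call $A$ \emph{tame} if $\|A\|_{C\sqrt J}\le e^{CJ}$, with $C$ independent of $j$ and of the parameter $\ell_0$ below. We use two facts.
\begin{enumerate}
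\item[(i)] If $A$ is tame and $A|_\eta=0$, then $\|A\|_\beta\le e^{-\beta\eta/2}$ for $\beta\ge C\sqrt J$.
\item[(ii)] If $A$ and $A^{-1}|_\eta$ are tame, then so is $A^{-1}$.
\end{enumerate}
The first is immediate. For the second, apply (i) to $A\cdot(A^{-1}|_\eta)-1$ and use a Neumann series. By (i) it suffices to show that $\widetilde M$ is tame, since the case $j=0$ then allows us to subtract $H_0/y$.

\emph{Step 2: the inverse generating function.} Let $C_1\sqrt J\le\ell_0\le2C_1\sqrt J$ and $T=e^{-\ell_0\widetilde M}$, so that $G_{n\ell_0}=G_0T^n$. Put
\[
\Gamma_n=G_{n\ell_0}|_{\eta(n+1)},\qquad \sum_{n\ge0}\Lambda_nx^n=\Big(\sum_{n\ge0}\Gamma_nx^n\Big)^{-1}.
\]
Step 1 gives $\|\Gamma_0-1\|_0\le\frac12$, and proposition~\ref{short} gives $\|\Gamma_n\|_0\le e^{CJn}$ for $n\ge1$. Therefore $\|\Lambda_n\|_0\le2e^{CJn}$.

The difference $G_0T^n-\Gamma_n$ is supported in $[\eta(n+1),\infty)$. So we can write
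\[
\sum_n\Gamma_nx^n=(1-U(x))\,G_0(1-xT)^{-1},
\]
where the coefficient of $x^n$ in $U$ is supported in $[\eta\max(n,1),\infty)$. Inverting, we get $\Lambda_n=U'_n-TU'_{n-1}$, where $U'_{-1}=0$ and $U'_n$ is supported in $[\eta n,\infty)$. This has two consequences. First, $\Lambda_n$ is supported in $[\eta(n-1),\infty)$, so
\be\label{Lambda}
\|\Lambda_n\|_\beta\le2e^{CJn-\beta\eta(n-1)}\qquad(n\ge1).
\ee
Second, the sum $\sum_nT^{-n}\Lambda_n$ is finite on every bounded interval and telescopes to zero. That is,
\be\label{fixed}
T^{-1}=-\Big(\Lambda_0+\sum_{n\ge2}T^{-n}\Lambda_n\Big)\Lambda_1^{-1}.
\ee

\emph{Step 3: conclusion.} We have $\Lambda_1=-\Gamma_0^{-1}\Gamma_1\Gamma_0^{-1}$, so $\Lambda_1^{-1}$ is tame by \eqref{Mshort} and (ii). Say $\|\Lambda_1^{-1}\|_\beta\le A=e^{CJ}$. By \eqref{Lambda} we have $\sum_{n\ge2}(3A)^n\|\Lambda_n\|_\beta\le1$ if $\beta$ is a large multiple of $\sqrt J$. The right side of \eqref{fixed} on $[0,(m+1)\eta)$ involves $T^{-1}$ only on $[0,m\eta)$. Induction on $m$ thus gives $\|T^{-1}\|_\beta\le3A$. By (ii), $T$ is tame as well.

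Dividing the results for two values of $\ell_0$, we see that $e^{-\delta\widetilde M}$ is tame for $\delta=\kappa/\sqrt J$. By \eqref{Mshort} and (i), $\|e^{-\delta\widetilde M}-1\|_\beta\le\frac12$ for small $\kappa$ and $\beta\ge C\sqrt J$. The logarithmic series gives $\|\widetilde M\|_\beta\le1/\delta$, so $\widetilde M$ is tame.
\end{proof}

\section{The transformation law}\label{s:law}

\begin{thm}\label{main}
Let $V$ be a unitary holomorphic VOA of central charge $24p$, and let $W$ be hermitian of $L[0]$ weight 3. Let $0<\delta<\pi/2$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$ with $c>0$. For $z>0$ put $\tau'=c(c\tau+d)$, $z'=c^3z$ and $y=-i\tau'/\sqrt{z'}$. There are $y_0,\kappa_1,\kappa_2>0$ such that
\be\label{law}
\chi(\tau,z)=\sum_{j+1\le\kappa_1|y|^2}\e\Big(\frac{a(j-p)}c\Big)\,\Tr_{V_j}\,\e\Big(-\frac{\mathsf H_j(y)}{\tau'}\Big)+O\big(e^{-\kappa_2|\tau'|/z'}\big),
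\ee
uniformly for $\delta\le\arg\tau'\le\pi-\delta$, $|\tau'|\le\frac14$ and $|y|\ge y_0$.
\end{thm}
\begin{proof}
Constants may now depend on $\delta$ and $\gamma$. We first take $\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $\tau'=\tau$ and $|\tau|/z=\ell|y|$. Write $\mathsf Z_j=\Tr_{V_j}\e(-\mathsf H_j/\tau)=\Tr_{V_j}e^{-2\pi\ell\,\mathsf H_j/y}$.

\emph{Step 1: splitting the trace.} Let $f_\theta$ be the truncation of $\Tr\e(o(A_\theta))$ from lemma~\ref{trunc}, and put
\[
f^j=\frac1N\sum_{r=0}^{N-1}\e\big(-(j-p)r/N\big)f_{r/N},\qquad0\le j<N.
\]
Then $\sum_jf^j=f_0$ is the part of \eqref{chi} coming from $V_{\le N}$. Since $\e(zW_0)$ is unitary and $\dim V_n\le e^{C\sqrt n}$,
\be\label{split}
\chi=\sum_{j<N}f^j+O(e^{-\kappa\ell\Re y})\qquad\text{for }\Re y\ge C .
\ee
We have $|f^j|\le e^{C\ell}$ on the half disc $|\tau|\le\frac12$, $\Im\tau\ge0$. By \eqref{zeropt} and lemmas~\ref{size}(a) and~\ref{trunc},
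\be\label{onDelta}
|[Z_j]_N|\le Ce^{-\kappa j},\qquad f^j=[Z_j]_N+O(e^{-\kappa N})\qquad\text{on }\Delta.
\ee

\emph{Step 2: small $j$.} We claim that there is a constant $K_1$ with
\be\label{smallj}
|f^j-\mathsf Z_j|\le e^{-\kappa\ell\Re y}\qquad\text{for }\Re y\ge K_1\sqrt J,\ |\tau|\le\tfrac14 .
\ee
This region is empty unless $\sqrt J\le\ell/(4K_1)$, so we may assume $J\le N$ and $K\sqrt J\le\ell/16$.

First let $\tau\in\Delta$, so that $\Re y\ge3\ell/16$. The coefficients in \eqref{Hdef} satisfy $\|h_k\|\le(C(k+J))^{k+1}$. Cut the integral at $E_1=\lambda\ell$, with $\lambda$ a small constant. The part $E>E_1$ is $O(e^{-\kappa N})$ by theorem~\ref{borel}. On $[0,E_1]$ the terms $k>N$ contribute at most $\sum_{k>N}(Ck)^{k+1}E_1^{2k+1}/(2k+1)!$. Extending the integrals of the terms $k\le N$ back to infinity costs at most $e^{-E_1\Re y/2}\sum_{k\le N}(CN)^{k+1}(2/\Re y)^{2k+1}$. Both are $O(e^{-\kappa N})$. Hence $\mathsf H_j=[\widetilde H_j]_N+O(e^{-\kappa N})$, and both sides have norm at most $CJ$.

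The Cauchy estimate in the proof of lemma~\ref{trunc} gives $\Tr\e(-[\widetilde H_j]_N/\tau)=[Z_j]_N+O(e^{-N})$. With \eqref{onDelta} we get $|f^j-\mathsf Z_j|\le C^Je^{-\kappa N}$ on $\Delta$. By theorem~\ref{borel} we also have $|f^j-\mathsf Z_j|\le e^{C\ell\sqrt J}$ for $\Re y\ge K\sqrt J$, $|\tau|\le\frac12$. Lemma~\ref{two}(a) now bounds the difference by $\exp(C\ell\sqrt J-\kappa\ell(\Re y-K\sqrt J))$, which proves \eqref{smallj}.

\emph{Step 3: large $j$.} Fix a sufficiently large $K_2\ge2K_1/\sin\delta$, on which $\kappa$ may depend. We claim that for $j>2p$
\be\label{largej}
|f^j|\le e^{C\ell-\kappa\ell\Re y}\qquad\text{for }|y|\le K_2\sqrt J,\ \Re y>0,\ |\tau|\le\tfrac14 .
\ee
Put $\rho=4K_2\sqrt J/\ell$. If $\rho>\frac12$, then $|f^j|\le Ce^{-\kappa\ell^2}$ on $\Delta$ by \eqref{onDelta}, and lemma~\ref{two}(a) gives the claim. Now let $\rho\le\frac12$. Theorem~\ref{borel} gives
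\be\label{Zbound}
|\mathsf Z_j|\le\dim V_j\,\exp\Big(-2\pi\ell\big((j-p)\Re y^{-1}-CJ^2(\Re y)^{-3}\big)\Big).
\ee
On the disc $\rho\Delta$ we have $\frac34K_2\sqrt J\le\Re y\le|y|\le\frac54K_2\sqrt J$. So \eqref{smallj} and \eqref{Zbound} give $|f^j|\le e^{C\ell-\kappa\ell\sqrt J}$ there. Lemma~\ref{two}(a), applied to $\tau\mapsto f^j(\rho\tau)$, proves \eqref{largej}.

Take $\kappa_1=K_2^{-2}$ and $y_0$ large. In \eqref{split}, use \eqref{smallj} if $J\le\kappa_1|y|^2$ and \eqref{largej} otherwise. The total error is at most $Ne^{C\ell-\kappa\ell\Re y}=O(e^{-\kappa_2\ell|y|})$.

\emph{Step 4: general $\gamma$.} Apply proposition~\ref{cov} to $g=\gamma^{-1}\left(\begin{smallmatrix}1&\theta\\0&1\end{smallmatrix}\right)\gamma$. From the definitions,
\[
A_g=-\frac dc\,\tilde\omega+c^{-L[0]}A_\theta(\tau',z'),\qquad o(A_{\gamma g})|_{V_j}=\Big(\theta+\frac ac\Big)(j-p)-\frac{H_j(z'/\tau'^2)}{\tau'} .
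\]
The term $-\frac dc\tilde\omega$ contributes a phase on each $V_n$, and $c^{-L[0]}$ only changes the constants in lemmas~\ref{size}(a) and~\ref{trunc}. Steps 1--3 therefore apply in the variables $\tau',z'$.
\end{proof}

\begin{cor}[Spin 3 Cardy formula]\label{cardy}
For $z>0$, $\delta\le\arg\tau\le\pi-\delta$, $|\tau|\le\frac14$ and $|y|=|\tau|/\sqrt z\ge y_0$, formula \eqref{introcardy} holds uniformly. In particular, for real $y\ge y_0$,
\be\label{limit}
\lim_{\beta\to0^+}\frac\beta{2\pi}\log|\chi(i\beta,\beta^2/y^2)|=-\mathsf H_0(y).
\ee
\end{cor}
\begin{proof}
If $K_2$ and $y_0$ are large, then \eqref{Hbound} and \eqref{Zbound} give $|\mathsf Z_0|\ge1$ and $|\mathsf Z_j/\mathsf Z_0|\le\dim V_j\,e^{-\pi j\sin\delta/|\tau|}$ for the terms $j\ge1$ of \eqref{law}. The error term is $O(e^{-\kappa_2|y|^2/|\tau|})$. For real $y$, $\mathsf H_0(y)$ is real.
\end{proof}

\section{Examples}\label{s:ex}
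By \eqref{zhu} with $\gamma=-1$, one-point functions of odd weight vanish, so $H_0(t)$ is even. By \eqref{Wk} and \eqref{comm}, its $t^2$ coefficient is half the coefficient of $m$ in the polynomial $\langle\vac,[W_m,W_{-m}]\vac\rangle$.

\subsection{Primary states}
If $W$ is primary, this polynomial is $\|W\|^2\binom{m+2}5$, and
\[
\mathsf H_0=-p+\tfrac1{60}\|W\|^2t^2+O(t^4).
\]
For $\|W\|^2=80p$, that is $10/3$ times the central charge, the exponent in \eqref{introcardy} is $\frac{2\pi ip}{\tau}(1-\frac43z^2/\tau^4+\cdots)$. These are the leading terms of the black hole free energy of \cite{KP,GHJ}. The results apply for instance to every hermitian weight 3 primary of the moonshine module.

\subsection{Lattice VOAs}
Let $V=V_{E_8}^{\otimes3}$, and realize the first factor by eight complex fermions. Let $h$ be the current of the first fermion and $W=\frac13h[-1]^3\vac$. Then $\chi$ is a sum over spin structures, to which this fermion contributes products $\prod_r(1\pm q^r\e(zr^2))(1\pm q^r\e(-zr^2))$ of the type studied in \cite{KZ}. Their logarithms are Riemann sums, and \eqref{limit} gives
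\[
\mathsf H_0(y)=-\frac{23}{24}-\frac1{4\pi^2}\int_0^\infty\log\big|1+e^{-x+ix^2/(2\pi y^2)}\big|^2dx\ \sim\ -1+\frac7{480}t^2+\cdots
\]
for large real $y$. As a check, $W=\frac13h_{-1}^3\vac-\frac1{12}h$, so the rule above gives $\frac12(\frac1{45}+\frac1{144})=\frac7{480}$. Up to exponential factors the coefficient of $t^{2k}$ grows like $(4k)!/(2k)!$. The series thus diverges already in this example.

\appendix
\section{Proof of the estimates on modes}\label{app}
Here we prove proposition~\ref{bounds}. Let $\Pi_E$ be the projection onto $V_{\le E}$. We repeatedly use the following argument of Buchholz \cite{B}; see \cite{CTW} for related energy bounds.

\begin{lem}\label{buch}
Let $P_E$ be the spectral projections onto $[0,E]$ of a positive operator, and suppose that $A$ lowers its spectrum by at least $\lambda>0$. Then $\|AP_E\|^2\le(E/\lambda)\,\|P_E[A,A^*]P_E\|$.
\end{lem}
\begin{proof}
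We have $\|AP_E\|^2\le\|P_{E-\lambda}AA^*P_{E-\lambda}\|\le\|P_E[A,A^*]P_E\|+\|AP_{E-\lambda}\|^2$, and $AP_E=0$ for $E<\lambda$.
\end{proof}

\subsection{Bounds from modular invariance}
Lemma~\ref{buch} gives $\|L_n\Pi_h\|\le C(h+n\sqrt h)$ for $n\ge1$. By \eqref{comm}, $\|L[0]\Pi_h\|\le Ch$. The eigenprojections $\int_0^1\e(x(L[0]-l))dx$ therefore have norm at most $C^h$ on $V_{\le h}$. On $V_l$ the map $R$ is such a projection, and its inverse is the orthogonal projection back to $V_l$. Hence on $V_{\le h}$
\be\label{easy}
\|R^{\pm1}\|\le C^h,\qquad\|v^\dagger\|\le C^h\|v\|,\qquad\|\zeta^{L[0]}\|\le(C\max(1,|\zeta|))^h .
\ee

For a $C_2$-cofinite VOA, the series obtained by sewing a conformal block along several pairs of points converges absolutely for small sewing parameters \cite[Section 13]{G}. Sew two spheres along three pairs of points, with a vacuum insertion on each, and use a $\Theta$-invariant orthonormal basis of $V$. The coefficients of the series are then sums of squares of real structure constants. So for homogeneous unit vectors $v^i\in V_{n_i}$,
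\be\label{sew}
|\langle v^3,Y(v^1,1)v^2\rangle|\le C^{1+n_1+n_2+n_3}.
\ee

\begin{proof}[Proof of proposition~\ref{bounds}(c)]
Let $\tau=i/L$ and $0<\alpha<1$. The correlator $S_\tau((v^\dagger,0),(v,\alpha\tau))$ is the sum over $n,n'$ of the squared Hilbert--Schmidt norms of $v_{n-n'}|_{V_n}$, with weights $q^{(1-\alpha)n+\alpha n'-p}$. By \eqref{zhu} and the operator product expansion, it equals
\[
\Tr o\Big(Y\big(\e(\alpha L_0)\tau^{-L[0]}v,\ \e(\alpha)-1\big)\tau^{-L[0]}v^\dagger\Big)e^{-2\pi L(L_0-p)}.
\]
Fix $\alpha$ small and $L_*$ large. For $L\ge L_*$, \eqref{easy} and \eqref{sew} bound this by $(CL)^{2h}e^{2\pi pL}\|v\|^2$. Hence $\|v_{n-n'}|_{V_n}\|\le(CL)^he^{\pi pL+\pi E/L}\|v\|$. Take $L=L_*\min(E/h,\sqrt E)$.
\end{proof}

\subsection{Fields at a point}
\begin{lem}\label{point}
For $v\in V_{\le h}$ there is a constant $C_v$ with $\|\Pi_EY(v,1)\Pi_E\|\le C_vE^h$ for all $E\ge1$.
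\end{lem}
\begin{proof}
$V$ has a finite set of strong generators \cite{GN}, which we take hermitian and quasi-primary. For $f=\sum f_me^{im\vartheta}$ write $u(f)=\sum f_mu_m$ and $D=-i\partial_\vartheta$. Let $\mu\ge E$ be minimal such that $\|\Pi_Eu(f)\Pi_E\|\le\mu^{h_u}$ for all generators $u\in V_{h_u}$ and all $f$ with $|f_m|\le1$.

In the normally ordered product $Y(u_{(-r-1)}v',1)$, the modes $u_m$ with $|m|\le E$ have coefficients $O(E^r)$. Up to fields of lower weight, we may put the modes with $m<0$ on the left of $Y(v',1)$ and the others on the right. Induction on the weight gives $\|\Pi_EY(v,1)\Pi_E\|\le C_v\mu^h$. By rotation invariance, $\|\Pi_Ev(f)\Pi_E\|\le C_v\mu^h\|f\|_{L^1}$. It remains to show that $\mu\le CE$.

Let $u$ be a generator of weight $h$. Suppose $|f_m|\le1$, and $f_m=0$ unless $\lambda\le m<2\lambda$, where $1\le\lambda\le E$. Antisymmetrizing \eqref{comm} gives
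\[
[u(f),u(f)^*]=\frac12\sum_{l\ge1}\frac1{l!}(u[l]u)(\bar fD^lf-fD^l\bar f).
\]
Its compression to $V_{\le E}$ has norm at most $C\sum_{l=1}^{2h-1}\lambda^{l+1}\mu^{2h-1-l}\le C\lambda^2\mu^{2h-2}$. Lemma~\ref{buch} gives $\|u(f)\Pi_E\|\le C\sqrt{E\lambda}\,\mu^{h-1}$. Summing over dyadic $\lambda$ and taking adjoints, the nonzero modes contribute at most $CE\mu^{h-1}$ to any $u(f)$ with $|f_m|\le1$.

For the zero mode let $m=\lfloor E\rfloor+1$. Then $\|u_{-m}\Pi_E\|^2=\|[u_m,u_{-m}]\Pi_E\|\le CE\mu^{2h-2}$ and $\|L_{-m}\Pi_E\|^2\le CE^3$. By \eqref{comm}, on $V_{\le E}$ we have $L_mu_{-m}=mh\,u_0+O(m^2\mu^{h-1})$. So $\|u_0\Pi_E\|\le CE\mu^{h-1}$ as well. By the minimality of $\mu$ we get $\mu\le CE$.
\end{proof}

By lemma~\ref{point}, $V$ is energy bounded, so its quasi-primary fields are M\"obius covariant Wightman fields on the circle \cite[Chapter 6]{CKLW}. We move them to the line by $x=2\tan(\vartheta/2)$. From now on $D=-i\partial_x$. For quasi-primary $v\in V_h$ put
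\[
\Phi(v,x)=\cos^{2h}(\vartheta/2)\sum_mv_me^{-im\vartheta},
\]
as a form on the smooth vectors of $L_0$, and extend to all of $V$ by $\Phi(L_{-1}v,x)=D\Phi(v,x)$. For Schwartz functions $f$ put $\Phi(v,f)=\frac1{2\pi}\int f(x)\Phi(v,x)dx$. Since $ix$ is a M\"obius function of $e^{i\vartheta}$, the commutator formula takes the form
\be\label{linecomm}
[\Phi(u,f),\Phi(v,0)]=\Phi(u\langle f\rangle v,0),\qquad u\langle f\rangle v:=\sum_{l\ge0}\frac{D^lf(0)}{l!}\,u_{(l)}v .
\ee
Translations are generated by $P=\frac12L_0+\frac14(L_1+L_{-1})\ge0$. The unitary dilation by $\rho$ sends $\Phi(v,x)$ to $\Phi(\rho^{L_0}v,\rho x)$, $P$ to $\rho P$, and $L_0-P$ to $\rho^{-1}(L_0-P)$.

For $v\in V_h$ and $\rho\ge1$, lemma~\ref{point} and a dyadic decomposition give
\[
|\langle\psi,\Phi(v,0)\psi'\rangle|\le C_v\,\rho^h\,\|(1+L_0/\rho)^{h+1}\psi\|\,\|(1+L_0/\rho)^{h+1}\psi'\|.
\]
Conjugating by the dilation and letting $\rho\to\infty$, we see that $(1+P)^{-h-1}\Phi(v,0)(1+P)^{-h-1}$ is bounded. This is a bound of Fredenhagen--Hertel type \cite{FH}. It implies that the smeared fields preserve the smooth vectors of $P$, and that \eqref{linecomm} extends to them.

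Let $P_E$ be the spectral projections of $P$, and define norms on $V$ by
\[
|v|_E=\|P_E\Phi(v,0)P_E\|,\qquad|v|=|v|_1 .
\]
Then $|\rho^{L_0}v|_E=|v|_{\rho E}$. We say that $f$ has \emph{spectrum} in $I$ if it is a superposition of the $e^{i\mu x}$ with $\mu\in I$. In that case $\Phi(u,f)$ lowers $P$ by an amount in $I$. For spectrum in $[-\lambda,\lambda]$ we thus have
\be\label{step}
|u\langle f\rangle v|_E\le2\,\|P_{E+\lambda}\Phi(u,f)P_{E+\lambda}\|\,|v|_{E+\lambda}\le\|f\|_{L^1}|u|_{E+\lambda}|v|_{E+\lambda}.
\ee

\begin{lem}\label{markov}
Let $u,v\in V_{\le h}$, and let $\varpi$ be the projection that removes the weights 0 and 1. Then $|\varpi u|_E\le Ch^2|u|_E$ and $|u_{(l)}v|\le(Ch^4)^{l+1}|u||v|$.
\end{lem}
\begin{proof}
The polynomial $\rho\mapsto\rho^{L_0}u$ has degree at most $h$, and its norm is at most $|u|_E$ on $[0,1]$. Markov's inequality gives the first claim. Chebyshev's growth bound gives $|u|_{1+h^{-2}}\le C|u|$.

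Let $A$ be the maximum over $|\mu|\le h^{-2}$ of the norm of the polynomial $\pi(\mu)=\sum\mu^lu_{(l)}v/l!$. By Markov's inequality, $|\pi'|\le4h^4A$ on this interval. Let $\varphi$ be the Fourier transform of a smooth probability density on $[-1,1]$, and let $\alpha=h^{-4}/16$. For $f=e^{i\mu x}\varphi(\alpha x)$, the state $u\langle f\rangle v$ is an average of $\pi$ over $[\mu-\alpha,\mu+\alpha]$. Choose this interval inside $[-h^{-2},h^{-2}]$ so that it contains a point where the maximum is attained. Then \eqref{step} gives $A/2\le Ch^4|u||v|$. Now apply Markov's inequality $l$ times.
\end{proof}

The next lemma improves the $L^1$ bound for slowly varying $f$. It is essential that its constant is polynomial in $h$.

\begin{lem}\label{slow}
If $u\in V_2\oplus\dots\oplus V_h$ and $f$ has spectrum in $[-\lambda,\lambda]$, then
\[
\|P_E\Phi(u,f)P_E\|\le Ch^{12}\,\frac\lambda E\,\|f\|_{L^1}|u|_E .
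\]
\end{lem}
\begin{proof}
By scaling we may take $E=1$ and $\|f\|_{L^1}=|u|=1$. Let $c_\alpha(h)\ge1$ be the best constant in $\|P_1\Phi(u,f)P_1\|\le c_\alpha(h)\lambda^\alpha$, so that $c_0=1$. We claim that
\be\label{boot}
c_{(1+\alpha)/2}(h)\le Ch^6\,c_\alpha(2h)^{1/2}\qquad(0\le\alpha<1).
\ee
Given this, the bound $c_\alpha(h)\le(64C)^2h^{12}$ passes from $\alpha$ to $(1+\alpha)/2$. The lemma follows in the limit $\alpha\to1$.

To prove \eqref{boot} we may assume that $\Phi(u,0)$ is symmetric, since taking adjoints on the line preserves weights. First let $f$ have spectrum in $[\lambda/4,\lambda]$. If $\lambda>h^{-4}$, the $L^1$ bound suffices. Otherwise we use
\[
[\Phi(u,f),\Phi(u,f)^*]=\frac12\sum_{l\ge1}\frac1{l!}\Phi(u_{(l)}u,\ \bar fD^lf-fD^l\bar f).
\]
The $l$-th test function has spectrum in $[-\lambda,\lambda]$ and $L^1$ norm at most $C\lambda^{l+1}$. By lemma~\ref{markov}, the terms $l\ge2$ contribute at most $Ch^{12}\lambda^3$. The state $u_{(1)}u$ has weights between 2 and $2h$, so the term $l=1$ contributes at most $Ch^8c_\alpha(2h)\lambda^{2+\alpha}$. Lemma~\ref{buch} gives $\|\Phi(u,f)P_1\|\le Ch^6c_\alpha(2h)^{1/2}\lambda^{(1+\alpha)/2}$.

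A general $f$ has a Littlewood--Paley decomposition into pieces of bounded $L^1$ norm, with spectra in $\pm[\lambda_i/4,\lambda_i]$ for $\lambda_i=2^{1-i}\lambda$. Their bounds form a geometric series. The low frequency remainder is bounded in $L^1$ and tends to 0 uniformly. Its contribution tends to 0 weakly, because the matrix elements of $\Phi(u,x)$ between smooth vectors of $L_0$ are $O(x^{-2})$.
\end{proof}

\subsection{Iterated products}
Consider a state $T$ built from $k$ factors, each equal to $\omega$ or to $w=R^{-1}W\in V_3$. We allow products $u_{(l)}v$ with $l\ge1$ in which $u$ has weight at least 2. This is described by a binary tree with $k$ leaves. At a vertex $\nu$, let $l_\nu$ be the index of the product, let $k'_\nu$ and $k''_\nu$ be the numbers of leaves in $u$ and $v$, and put $k_\nu=k'_\nu+k''_\nu$.

\begin{lem}\label{tree}
$|T|\le C^k\prod_\nu k_\nu^{l_\nu}\,k'_\nu$.
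\end{lem}
\begin{proof}
Fix a Schwartz function $\varphi(x)=ix+O(x^2)$ with spectrum in $[-1,1]$. Near 0 we have $(ix)^l=\sum_{r\ge l}c_{lr}\varphi(x)^r$ with $|c_{lr}|\le C^r$. So at the vertex $\nu$
\[
u_{(l)}v=k_\nu^l\sum_{r\ge l}c_{lr}\,u\langle f_{\nu,r}\rangle v,\qquad f_{\nu,r}(x)=\varphi(x/k_\nu)^r .
\]
The function $f_{\nu,r}$ has spectrum in $[-r/k_\nu,r/k_\nu]$ and $L^1$ norm at most $C^rk_\nu$. At the vertices with $k'_\nu\le k''_\nu$ we replace $u$ by $\varpi u$, which does not change $T$. Then we expand all the sums. A term $(r_\nu)$ vanishes by weight unless $\sum r_\nu\le3k$, so there are at most $2^{3k}$ terms.

We estimate each term by applying \eqref{step} at every vertex, starting from the root with $E=1$. If $k'_\nu\le k''_\nu$, lemmas~\ref{markov} and~\ref{slow} give a factor $C^{r_\nu}(k'_\nu)^{14}$. Otherwise the $L^1$ bound gives a factor $C^{r_\nu}k_\nu\le2C^{r_\nu}k'_\nu$. Induction on $k$ shows that $\prod_\nu\min(k'_\nu,k''_\nu)\le2^{k-1}/k$. So the product of these factors is at most $C^k\prod_\nu k'_\nu$.

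A leaf is reached with $E=1+\sum r_\nu/k_\nu$, where the sum is over its ancestors, and contributes at most $CE^3$. Each vertex $\nu$ is an ancestor of $k_\nu$ leaves. The product over the leaves is therefore at most $C^k\exp(3\sum r_\nu)\le C^k$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{bounds}(a) and (b)]
Put $w^{(k)}=R^{-1}W^{(k)}\in V_{k+2}$. By \eqref{Wk}, $kw^{(k)}$ is a sum over at most $4^k$ trees with all $l_\nu=1$, with coefficients $\pm\prod_\nu((k_\nu-1)k'_\nu)^{-1}$. Since $L_n=\omega_{(n+1)}$, lemma~\ref{tree} gives
\be\label{Lw}
|L_{n_1}\cdots L_{n_r}w^{(k)}|\le C^k\,k^{\,r+n_1+\dots+n_r}\qquad(r\ge0,\ n_i\ge1).
\ee
Let $v^m$ be the component of $W^{(k)}$ in $V_{k+2-m}$, so that $v^0=w^{(k)}$. By \eqref{comm} we have $m\,v^m=\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L_nv^{m-n}$. Thus $v^m$ is a combination of the states in \eqref{Lw} with $\sum n_i=m$, with coefficients at most $1/r!$. Hence
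\be\label{Lv}
|L_1^iv^m|\le C^kk^{m+2i}.
\ee

Next we return to the circle. For $v\in V_h$ with $h\ge2$, let $Q(v)=\frac1{2\pi}\int\Phi(v,x)dx$. This form depends only on $v$ modulo $L_{-1}V$. It is the limit of $\Phi(v,\varphi(\lambda\,\cdot))$ as $\lambda\to0$, where now $\varphi(0)=1$ and $\varphi$ has spectrum in $[-1,1]$. These operators change $P$ by at most $\lambda$. Lemma~\ref{slow} and a dyadic decomposition in $1+P$ therefore give $\|Q(v)\psi\|\le C^h|v|\,\|(1+P)^{h-1}\psi\|$. If $u\equiv v$ is quasi-primary, then $Q(v)=4^{1-h}\sum_s\binom{2h-2}{h-1+s}u_s$. Since $\|P\,\Pi_n\|\le C(n+1)$, we obtain
\be\label{wedge}
\|u_s|_{V_n}\|\le C^h(n+h)^{h-1}|v|\qquad(|s|<h).
\ee

For $m\le k+1$ write $v^m=\sum_iL_{-1}^iu^{m,i}$, with $u^{m,i}$ quasi-primary of weight $h=k+2-m-i\ge1$. Modulo $L_{-1}V$, the state $L_1^iv^m$ is $u^{m,i}$ times $i!\,(2h)(2h+1)\cdots(2h+i-1)\ge i!^2$. For $h\ge2$, \eqref{Lv} and \eqref{wedge} give
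\be\label{umi}
\|u^{m,i}_s|_{V_n}\|\le C^kk^m(n+k)^{h-1}\qquad(|s|<h).
\ee
For $h=1$ we have $|u^{m,i}|\le C^kk^m$. Since $V_1$ is finite dimensional, lemma~\ref{point} gives $\|o(u^{m,i})|_{V_n}\|\le C^kk^m(n+1)$. The scalar $v^{k+2}$ is at most $C^kk^{k+2}$. Finally, $L_{-1}^i$ multiplies a zero mode by a number of absolute value at most $(k+2)^i$. Every contribution to $o(W^{(k)})|_{V_n}$ is thus at most $C^k(n+k)^{k+1}$, which proves (a).

We have $w^{(k)}_{(1)}=u^{0,0}_{(1)}-u^{0,1}_{(0)}$, so \eqref{umi} also gives $\|w^{(k)}_{(1)}\Pi_n\|\le C^k(n+k)^{k+1}$. By \eqref{Dk}, the coefficient of $t^k$ in $R^{-1}\cD(t)^{\pm1}R$ is a sum of products $w^{(k_1)}_{(1)}\cdots w^{(k_r)}_{(1)}$ with $\sum k_i=k$ and coefficients at most $1/r!$. On $V_{\le h}$ its norm is at most $C^k\sum_r(h+k)^{k+r}/r!\le C^{h+k}(h+k)^k$. Together with \eqref{easy} this proves (b).
\end{proof}

\end{document}
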